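\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
\textbf{Coupled systems of nonlinear recursions whose bounded solutions are asymptotically isochronous, and the exact thresholds at which this property is lost}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract}

We give a criterion which ensures that the bounded solutions of a system of nonlinear recursions with symmetric couplings are \textit{asymptotically isochronous}. The period and the number of equations are arbitrary, and the system need be neither decouplable nor monotone. We find the \textit{exact} threshold for this criterion, both for general nonlinearities and for first-order systems of \textit{quadratic} recursions.

\bigskip

\textbf{Introduction}

This paper takes up a finding of F. Calogero [1]. He applied an affine change of variables to $2$ copies of the recursion $y(n+1)=[y(n)-1]^{2}$, which he had analyzed in [2]. The outcome is a system of the form
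\begin{equation}
x_{j}(n+1)=D_{j}+E_{j1}x_{1}+E_{j2}x_{2}+F_{j1}x_{1}^{2}+F_{j2}x_{2}^{2}+F_{j3}x_{1}x_{2}~,\quad j=1,2~,  \label{cal}
\end{equation}
with the right-hand side evaluated at time $n$. Its $12$ coefficients depend on $6$ parameters, and its solutions starting in a certain parallelogram satisfy $x(n+2)-x(n)\rightarrow 0$. He later treated $N$ copies [3] and higher powers [4]. All these systems are \textit{decoupled} in suitable variables, and the period is always $2$.

An older route to period $2$ needs no decoupling. It rests on \textit{symmetric} couplings and a \textit{monotone} nonlinearity, namely the gradient of a convex (or concave) function $V$. It is due to Goles and Olivos [5], Poljak and Turz\'{\i}k [6] and Marcus and Westervelt [7]; Herz [8] extended it to systems with delays, whose periods can be larger. It covers the finding of [1], because $(y-1)^{2}$ decreases for $0\leq y\leq 1$, but it gives no conclusion once the Hessian of $V$ has eigenvalues of both signs. That situation is studied in recent work on gradient descent with large steps. There, convergence to $2$-cycles is proved near a bifurcation or for special losses [9], and $2$-cycles are characterized variationally [10].

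In the present paper we remove the monotonicity assumption, and we determine how far this can be done. Let the eigenvalues of the Hessian of $V$ lie between $-m$ and $\ell $, and let $w$ be the norm of the couplings (see eqs. (\ref{sys}) and (\ref{w}) below). The earlier theory corresponds to $m\ell =0$. Our findings are the following.

(i) If $m\ell w^{2}<1$, \textit{every} bounded solution is asymptotically isochronous, with the period $p$ fixed by the symmetry of the couplings. The constant $1$ is optimal for every $p$ (Proposition 1). For first-order systems we obtain a necessary and sufficient condition for \textit{each} symmetric coupling matrix (Proposition 2).

(ii) For quadratic recursions the bounds are needed only \textit{at the points of the solution}. The condition is then $\Theta (m,\ell )w^{2}<1$, with $\Theta $ given by eq. (\ref{Theta}). It is exact for all $m$ and $\ell $: at the threshold a first-order system can have a solution of period $3$. In particular $m\ell w^{2}\leq 8/9$ suffices, and $8/9$ is optimal (Propositions 3 and 4).

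(iii) For the system (\ref{cal}) this gives a family with $11$ free parameters instead of $6$, whose generic member no affine change of variables decouples.

\bigskip

\textbf{The transition from a single recursion to systems with symmetric couplings}

We consider the systems
\begin{equation}
x(n)=b+\sum_{j=1}^{p-1}W_{j}\,\nabla V(x(n-j))~,\qquad W_{p-j}=W_{j}^{T}~.  \label{sys}
\end{equation}
For $p=2$ they are of first order:
\begin{equation}
x(n+1)=b+W\,\nabla V(x(n))~,\qquad W=W^{T}~.  \label{first}
\end{equation}
The starting point of [1] is the case $b=0$, $W=I$, $V=\sum_{j}(x_{j}-1)^{3}/3$.

\textbf{Notation}: $n=0,1,2,\ldots $ is the ticking time and $p\geq 2$ is an integer. The vectors $x(n)$ and $b$ belong to $\mathbb{R}^{N}$, the $W_{j}$ are real $N\times N$ matrices, and the \textit{potential} $V$ is of class $C^{2}$ on $\mathbb{R}^{N}$. The initial data are $x(0),\ldots ,x(p-2)$. Scalar products and norms are Euclidean, and
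\begin{equation}
w=\max_{|z|=1}\Big\|\sum_{j=1}^{p-1}W_{j}z^{j}\Big\|~,  \label{w}
\end{equation}
so that $w=\Vert W\Vert $ for $p=2$. The numbers $m$ and $\ell $ are positive. The letter $C$ denotes positive constants which may depend on the solution but not on time. As in [1], a solution is \textit{asymptotically isochronous with period} $p$ if $x(n+p)-x(n)\rightarrow 0$. Along a solution we set
\begin{eqnarray}
&&g(n)=\nabla V(x(n))~,\quad d(n)=x(n+p)-x(n)~,\quad e(n)=g(n+p)-g(n)~,  \notag \\
&&R(n)=V(x(n+p))-V(x(n))-\langle g(n),d(n)\rangle ~.\quad \blacksquare   \label{der}
\end{eqnarray}

We use the energy of the monotone theory [6--8], written as a function of $p$ vectors:
\begin{equation}
\mathcal{E}(z_{0},\ldots ,z_{p-1})=\sum_{i}\left[ V(z_{i})-\langle \nabla V(z_{i}),z_{i}-b\rangle \right] +\sum_{i>k}\langle \nabla V(z_{i}),W_{i-k}\nabla V(z_{k})\rangle ~.  \label{en}
\end{equation}
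Write $\mathcal{E}(n)=\mathcal{E}(x(n),\ldots ,x(n+p-1))$. In passing from $n$ to $n+1$, the double sum gains and loses, respectively, the terms
\begin{eqnarray*}
\Big\langle g(n+p),\sum_{j}W_{j}g(n+p-j)\Big\rangle &=&\langle g(n+p),x(n+p)-b\rangle ~, \\
\Big\langle g(n),\sum_{j}W_{j}^{T}g(n+j)\Big\rangle &=&\langle g(n),x(n+p)-b\rangle ~.
\end{eqnarray*}
The second equality uses $W_{j}^{T}=W_{p-j}$. Adding the change of the single sum, we get
\begin{equation}
\mathcal{E}(n+1)-\mathcal{E}(n)=R(n)~.  \label{dE}
\end{equation}

For convex $V$ the remainder $R(n)$ is nonnegative, and this is the classical argument. For us $R(n)$ has no definite sign. We use only that its partial sums are \textit{bounded}, as follows.

\textbf{Lemma}. Suppose that a bounded solution of (\ref{sys}) satisfies, for all large $n$,
\begin{equation}
|e(n)|^{2}\leq \theta |d(n)|^{2}+\kappa R(n)~,  \label{key}
\end{equation}
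where $\theta \geq 0$ and $\kappa \in \mathbb{R}$ are constants and $\theta w^{2}<1$. Then $\sum_{n}|d(n)|^{2}<\infty $, so the solution is asymptotically isochronous with period $p$. If $V$ is real analytic, then $\sum_{n}|d(n)|<\infty $ and the solution approaches a single $p$-periodic solution of (\ref{sys}).

\textit{Proof}. For $n\geq p-1$, eq. (\ref{sys}) gives $d(n)=\sum_{j}W_{j}e(n-j)$. Take $r$ large and $M\geq r$. Parseval's identity, applied to the sequence $e$ truncated to $r-p+1\leq n\leq M$, gives
\begin{equation*}
\sum_{n=r}^{M}|d(n)|^{2}\leq w^{2}\sum_{n=r-p+1}^{M}|e(n)|^{2}~.
\end{equation*}
Inserting (\ref{key}) for $n\geq r$ and using (\ref{dE}), we obtain
\begin{equation}
(1-\theta w^{2})\sum_{n=r}^{M}|d(n)|^{2}\leq w^{2}\sum_{n=r-p+1}^{r-1}|e(n)|^{2}+\kappa w^{2}\left[ \mathcal{E}(M+1)-\mathcal{E}(r)\right] ~.  \label{sum}
\end{equation}
The right-hand side is bounded in $M$, which proves the first claim.

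For the second claim we adapt the standard argument of [11]. Since the solution is bounded, $|e(n)|\leq C|d(n)|$ and $|R(n)|\leq C|d(n)|^{2}$. Hence $\mathcal{E}(n)$ has a limit $\mathcal{E}_{\infty }$. Set
\begin{equation*}
T(r)=\sum_{n\geq r-p+1}|d(n)|^{2}~,\qquad \delta (r)=\left[ T(r)-T(r+p-1)\right] ^{1/2}~.
\end{equation*}
Letting $M\rightarrow \infty $ in (\ref{sum}) gives $T(r)\leq C[\delta (r)^{2}+|\mathcal{E}(r)-\mathcal{E}_{\infty }|]$. At the point $(x(r),\ldots ,x(r+p-1))$, eqs. (\ref{en}) and (\ref{sys}) give
\begin{equation*}
\frac{\partial \mathcal{E}}{\partial z_{i}}=\nabla ^{2}V(x(r+i))\sum_{j>i}W_{j}\,e(r+i-j)~,
\end{equation*}
so $|\nabla \mathcal{E}|\leq C\delta (r)$ there.

The {\L}ojasiewicz inequality [11] states that, near any point $Z_{\ast }$, an analytic function satisfies $|\mathcal{E}(Z)-\mathcal{E}(Z_{\ast })|^{\vartheta }\leq C|\nabla \mathcal{E}(Z)|$ for some $\vartheta \in [1/2,1)$. The limit points of our $p$-tuples form a compact set on which $\mathcal{E}=\mathcal{E}_{\infty }$. Cover it by finitely many such neighborhoods and take the largest $\vartheta $. For large $r$ we get $|\mathcal{E}(r)-\mathcal{E}_{\infty }|^{\vartheta }\leq C\delta (r)$, hence $T(r)^{\vartheta }\leq C\delta (r)$. If $T(r)$ ever vanishes there is nothing to prove. Otherwise, by concavity,
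\begin{equation*}
T(r)^{1-\vartheta }-T(r+p-1)^{1-\vartheta }\geq (1-\vartheta )\,T(r)^{-\vartheta }\delta (r)^{2}\geq \delta (r)/C~.
\end{equation*}
Summing over $r$ gives $\sum_{r}\delta (r)<\infty $, hence $\sum_{n}|d(n)|<\infty $. Each sequence $x(kp+i)$ therefore converges as $k\rightarrow \infty $, and by continuity the limits form a periodic solution. $\blacksquare $

It remains to find the best $\theta $ in (\ref{key}).

\bigskip

\textbf{Systems whose potential has a bounded Hessian}

Assume that the eigenvalues of $\nabla ^{2}V$ lie in $[-m,\ell ]$ on all of $\mathbb{R}^{N}$. A convex function $\phi $ on $\mathbb{R}^{N}$ whose gradient has Lipschitz constant $L$ satisfies [12, Theorem 2.1.5]
\begin{equation*}
\phi (x^{\prime })-\phi (x)-\langle \nabla \phi (x),x^{\prime }-x\rangle \geq |\nabla \phi (x^{\prime })-\nabla \phi (x)|^{2}/(2L)~.
\end{equation*}
(Summing this inequality along a solution is a familiar device in the analysis of optimization algorithms [13].) We apply it, with $L=m+\ell $, to $V+m|x|^{2}/2$ and to $\ell |x|^{2}/2-V$. With $d$, $e$ and $R$ formed as in (\ref{der}) from \textit{any} $2$ points, this gives
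\begin{equation*}
R+\frac{m}{2}|d|^{2}\geq \frac{|e+md|^{2}}{2(m+\ell )}~,\qquad \frac{\ell }{2}|d|^{2}-R\geq \frac{|\ell d-e|^{2}}{2(m+\ell )}~.
\end{equation*}
Multiply the first inequality by $2\ell $ and the second by $2m$, and add them. The terms in $\langle d,e\rangle $ cancel, leaving
\begin{equation}
|e|^{2}\leq m\ell \,|d|^{2}+2(\ell -m)R~.  \label{ml}
\end{equation}
This is (\ref{key}) with $\theta =m\ell $.

Suppose instead that $V=\sum_{i}v_{i}(x_{i})$, and that $-m\leq v_{i}^{\prime \prime }\leq \ell $ holds only on a closed interval containing the values $x_{i}(n)$. Then (\ref{ml}) still holds along the solution. To see this, continue $v_{i}^{\prime \prime }$ by constants outside that interval, which changes none of the quantities (\ref{der}).

Next we show that the resulting condition $m\ell w^{2}<1$ has the best constant. Let $m\ell w^{2}>1$, $N=2$, $b=0$, $J=\mathrm{diag}(1,-1)$ and $V=\langle x,Hx\rangle /2$. For $p=2$ take $W_{1}=wJ$. For $p>2$ take $W_{1}=W_{p-1}=wJ/2$, with the other couplings zero. Then $\mathrm{Re}\,[\exp (\mathrm{i}n\varphi )v]$ solves (\ref{sys}) whenever
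\begin{equation*}
JHv=\rho \exp (\mathrm{i}p\varphi /2)\,v~,\qquad \rho =\left\{ w\cos [(p/2-1)\varphi ]\right\} ^{-1}~.
\end{equation*}
Choose $\varphi $ to be an irrational multiple of $\pi $, so small that $0<\rho <\sqrt{m\ell }$. Let $H_{0}$ range over the symmetric matrices with eigenvalues $\ell $ and $-m$. Then $\det (JH_{0})=m\ell $, while the trace of $JH_{0}$ takes every value of modulus at most $m+\ell $. Since $m+\ell \geq 2\sqrt{m\ell }$, some $JH_{0}$ has the eigenvalue $\sqrt{m\ell }\exp (\mathrm{i}p\varphi /2)$. The choice $H=\rho H_{0}/\sqrt{m\ell }$ respects the bounds and yields a quasiperiodic solution. We have proved:

\textbf{Proposition 1}. Let the eigenvalues of $\nabla ^{2}V$ lie in $[-m,\ell ]$ on $\mathbb{R}^{N}$. (If $V=\sum_{i}v_{i}(x_{i})$, it is enough that they do so on a box containing the solution.) If
\begin{equation}
m\,\ell \,w^{2}<1~,  \label{c1}
\end{equation}
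then every bounded solution of (\ref{sys}) is asymptotically isochronous with period $p$. If $V$ is analytic, every such solution approaches a $p$-periodic solution. For every $p$, and whenever $m\ell w^{2}>1$, some system (\ref{sys}) obeying these bounds has a bounded solution which is not asymptotically isochronous with any period. $\blacksquare $

For first-order systems we can go further and keep $W$ and $b$ \textit{fixed}. Call $V$ \textit{admissible} if the eigenvalues of its Hessian lie, on all of $\mathbb{R}^{N}$, in $[-m^{\prime },\ell ^{\prime }]$ for some $0<m^{\prime }<m$ and $0<\ell ^{\prime }<\ell $.

Suppose first that the spectrum of $W$ lies in $[-1/\ell ,1/m]$. Along a bounded solution of (\ref{first}) set $f(n)=g(n+1)-g(n)$, so that $x(n+1)-x(n)=Wf(n-1)$. Let $R_{1}(n)$ be the remainder (\ref{der}) formed with $x(n+1)$ in place of $x(n+p)$, and let
\begin{equation*}
\mathcal{E}_{1}(n)=V(x(n))-\langle g(n),x(n)-b\rangle +\langle g(n),Wg(n)\rangle /2~.
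\end{equation*}
Since $Wg(n)=x(n+1)-b$, we have
\begin{equation*}
\mathcal{E}_{1}(n+1)-\mathcal{E}_{1}(n)=R_{1}(n)+\langle f(n),Wf(n)\rangle /2~.
\end{equation*}
Apply (\ref{ml}), with $m^{\prime }$ and $\ell ^{\prime }$, to the points $x(n)$ and $x(n+1)$, and sum over $1\leq n\leq M$:
\begin{equation*}
\sum_{n=1}^{M}\langle f(n),(I+\ell ^{\prime }W)(I-m^{\prime }W)f(n)\rangle \leq m^{\prime }\ell ^{\prime }|Wf(0)|^{2}+2(\ell ^{\prime }-m^{\prime })\left[ \mathcal{E}_{1}(M+1)-\mathcal{E}_{1}(1)\right] ~.
\end{equation*}
The matrix on the left is positive definite and the right-hand side is bounded. Hence $f(n)\rightarrow 0$, and $x(n+1)-x(n)\rightarrow 0$.

Suppose next that $W$ has an eigenvalue $\lambda $ outside $[-1/\ell ,1/m]$ and that $m\ell \Vert W\Vert ^{2}>1$. By a translation we may take $b=0$. The number $h=-1/\lambda $ lies in $(-m,\ell )$, and we can choose $h_{+}\in (0,\ell )$ and $h_{-}\in (-m,0)$ with $h_{+}h_{-}\Vert W\Vert ^{2}=-1$. Let $\chi $ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty ,0]$ and to $0$ on $[1,\infty )$. The function
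\begin{equation*}
\psi (y)=\tfrac{1}{2}|y|^{2}\chi (\varepsilon \log |y|)
\end{equation*}
equals $|y|^{2}/2$ for $|y|\leq 1$ and vanishes for $|y|\geq \exp (1/\varepsilon )$. Its Hessian is $\chi I+O(\varepsilon )$, uniformly in $y$. Take $\xi $ with $W\xi =\lambda \xi $ and $|\xi |>\exp (1/\varepsilon )$, and set
\begin{equation*}
V(x)=\tfrac{1}{2}h|x|^{2}+(h_{+}-h)\,\psi (x-\xi )+(h_{-}-h)\,\psi (x+\xi )~.
\end{equation*}
The last $2$ terms have disjoint supports, so $V$ is admissible for small $\varepsilon $. For $|y|\leq 1$ we have $W\nabla V(\pm \xi +y)=\mp \xi +h_{\pm }Wy$. Let $y$ be a small eigenvector of $W$ whose eigenvalue has modulus $\Vert W\Vert $. Then $x(0)=\xi +y$ gives $x(2)=\xi -y$ and $x(4)=x(0)$. Together with Proposition 1, this proves:

\textbf{Proposition 2}. Fix $b$ and the symmetric matrix $W$ in (\ref{first}). The following are equivalent:

(a) for every admissible $V$, all bounded solutions are asymptotically isochronous with period $2$;

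(b) no admissible $V$ yields a solution of least period $4$;

(c) $m\ell \Vert W\Vert ^{2}\leq 1$, or the spectrum of $W$ lies in $[-1/\ell ,1/m]$. $\blacksquare $

\bigskip

\textbf{Systems of quadratic recursions}

The recursions (\ref{sys}) are quadratic when $V$ is a polynomial of degree at most $3$. The Hessian is then in general unbounded. Moreover, the convexity inequality used above can fail when its hypotheses hold only on a subset of $\mathbb{R}^{N}$ [14]. So we need a different argument, and it leads to a different threshold.

Set $c=(\ell -m)/2$ and
\begin{equation}
\Theta (m,\ell )=\min_{0\leq u\leq 1/3}\frac{(3-u)^{2}\,(m\ell +c^{2}u^{2})}{8\,(1-u^{2})}~.  \label{Theta}
\end{equation}
The $u$-derivative of this fraction has the sign of $c^{2}u(3-2u+u^{3})-m\ell (1-3u)$. That expression increases on $[0,1/3]$, is negative at $0$ and is nonnegative at $1/3$. Hereafter $u\in (0,1/3]$ denotes the minimizer, which therefore solves
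\begin{equation}
m\ell \,(1-3u)=c^{2}u\,(3-2u+u^{3})~.  \label{u}
\end{equation}
Since $(3-u)^{2}-8(1-u^{2})=(1-3u)^{2}$, and since the minimum is not at $u=0$,
\begin{equation}
m\ell \leq \Theta (m,\ell )<\tfrac{9}{8}\,m\ell ~.  \label{98}
\end{equation}
When $\ell /m\rightarrow 0$, eq. (\ref{u}) gives $u\rightarrow 0$, hence $\Theta /(m\ell )\rightarrow 9/8$. We also set $s=(1+u)/(3-u)$, so that
\begin{equation}
4s(1-s)=\frac{8(1-u^{2})}{(3-u)^{2}}~,\qquad (1-s)(1+u)=2s(1-u)~.  \label{s}
\end{equation}

Assume now only that the eigenvalues of $\nabla ^{2}V$ lie in $[-m,\ell ]$ at the $2$ points $x(n)$ and $x(n+p)$. Omitting the argument $n$ of $d$, $e$ and $R$, set
\begin{equation*}
h_{0}=\nabla ^{2}V(x(n))\,d~,\qquad h_{1}=\nabla ^{2}V(x(n+p))\,d~.
\end{equation*}
The Hessian is an affine function of $x$, so Taylor's formula gives
\begin{equation}
e=(h_{0}+h_{1})/2~,\qquad R=\langle d,2h_{0}+h_{1}\rangle /6~.  \label{eR}
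\end{equation}
A symmetric matrix $H$ with eigenvalues in $[-m,\ell ]$ satisfies $(\ell I-H)(mI+H)\geq 0$. Hence
\begin{equation*}
q_{i}=m\ell \,|d|^{2}+2c\langle d,h_{i}\rangle -|h_{i}|^{2}\geq 0~,\qquad i=0,1~.
\end{equation*}
With $k=(1-s)h_{0}-sh_{1}$, eqs. (\ref{eR}) and (\ref{s}) give
\begin{eqnarray*}
4s(1-s)|e|^{2} &=&(1-s)|h_{0}|^{2}+s|h_{1}|^{2}-|k|^{2}~, \\
(1-s)h_{0}+sh_{1} &=&s(1-u)(2h_{0}+h_{1})-uk~.
\end{eqnarray*}
In the first formula express $|h_{i}|^{2}$ through $q_{i}$, then use the second and complete the square in $k$. We obtain the identity
\begin{equation}
4s(1-s)\left[ |e|^{2}-\Theta |d|^{2}\right] =12cs(1-u)R-(1-s)q_{0}-sq_{1}-|k+cud|^{2}~.  \label{id}
\end{equation}
Dropping the last $3$ terms yields (\ref{key}) with $\theta =\Theta $. By the Lemma we have proved:

\textbf{Proposition 3}. Let $V$ be a polynomial of degree at most $3$. Consider a bounded solution of (\ref{sys}) such that, for all large $n$, the eigenvalues of $\nabla ^{2}V(x(n))$ lie in $[-m,\ell ]$. If
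\begin{equation}
\Theta (m,\ell )\,w^{2}<1~,  \label{c2}
\end{equation}
and in particular if $m\ell w^{2}\leq 8/9$, then this solution approaches a $p$-periodic solution. $\blacksquare $

To show that (\ref{c2}) is exact, we construct a solution of period $3$ for which every term on the right of (\ref{id}) vanishes. We identify $\mathbb{R}^{4}$ with $\mathbb{C}^{2}$, so that $\langle \cdot ,\cdot \rangle $ is the real part of the Hermitian product, and we set $\omega =\exp (2\pi \mathrm{i}/3)$. There are $4$ steps.

\textit{The vectors $h_{0}$ and $h_{1}$.} Let $a=-cu(3-u)/4$. Expanding, we find
\begin{eqnarray*}
&&4(1-u)^{2}(m\ell +2ca-a^{2})-(1+u)^{2}(m\ell -4ca-4a^{2}) \\
&=&(3-u)\left[ m\ell (1-3u)-c^{2}u(3-2u+u^{3})\right] ~,
\end{eqnarray*}
which vanishes by (\ref{u}). In view of (\ref{s}), there is therefore a number $t$ such that
\begin{equation}
s^{2}t=m\ell +2ca-a^{2}~,\qquad (1-s)^{2}t=m\ell -4ca-4a^{2}~.  \label{t}
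\end{equation}
Eq. (\ref{u}) gives $m\ell \geq \frac{7}{3}c^{2}u$. Moreover $-2ca\leq \frac{3}{2}c^{2}u$ and $a^{2}\leq \frac{3}{16}c^{2}u$. Hence $s^{2}t\geq \frac{5}{6}c^{2}u-a^{2}\geq 3a^{2}$, and so $t\geq 3a^{2}$. We may thus define
\begin{equation*}
d=(1,0)~,\qquad \tau =\big(\mathrm{i}\sqrt{3}\,a,\sqrt{t-3a^{2}}\big)~,
\end{equation*}
\begin{equation*}
h_{0}=ad+s\tau ~,\qquad h_{1}=-2ad+(1-s)\tau ~.
\end{equation*}
Here $\langle d,\tau \rangle =0$ and $|\tau |^{2}=t$, so (\ref{t}) says that $q_{0}=q_{1}=0$. Define $e$ and $R$ by (\ref{eR}). Then $R=0$, and $k=(1+s)a\,d=-cud$. The algebraic identity (\ref{id}) now gives
\begin{equation}
|e|^{2}=\Theta ~,\qquad e=\big(a\omega ,\tfrac{1}{2}\sqrt{t-3a^{2}}\big)~.  \label{e}
\end{equation}

\textit{The Hessian.} We need a real symmetric $H$, with eigenvalues in $\{-m,\ell \}$, such that
\begin{equation}
Hd=h_{0}~,\qquad H(\omega d)=\omega h_{1}~.  \label{H}
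\end{equation}
Let $\varrho =(m+\ell )/2$, so that $\varrho ^{2}=m\ell +c^{2}$. On the real plane spanned by $d$ and $\omega d$ define a real-linear map $U$ by
\begin{equation*}
\varrho \,Ud=h_{0}-cd~,\qquad \varrho \,U(\omega d)=\omega (h_{1}-cd)~.
\end{equation*}
It is symmetric on this plane, because $\langle h_{0},\omega d\rangle =\langle d,\omega h_{1}\rangle =a(3s-1)/2$.

It is also isometric. Set $\alpha _{0}=a-c$ and $\alpha _{1}=-2a-c$. Eq. (\ref{t}) reads $\alpha _{0}^{2}+s^{2}t=\alpha _{1}^{2}+(1-s)^{2}t=\varrho ^{2}$, so $Ud$ and $U(\omega d)$ are unit vectors. Using $3a=\alpha _{0}-\alpha _{1}$, we find
\begin{eqnarray*}
-2\varrho ^{2}\langle Ud,U(\omega d)\rangle  &=&\alpha _{0}\alpha _{1}+s(1-s)t+3a\left[ (1-s)\alpha _{0}-s\alpha _{1}\right]  \\
&=&(1-s)\left[ \alpha _{0}^{2}+s^{2}t\right] +s\left[ \alpha _{1}^{2}+(1-s)^{2}t\right] =\varrho ^{2}~.
\end{eqnarray*}
Thus $\langle Ud,U(\omega d)\rangle =-1/2=\langle d,\omega d\rangle $.

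These $2$ properties imply that the subspaces $\{v+Uv\}$ and $\{v-Uv\}$, with $v$ in the plane, are orthogonal. Let $\widetilde{U}$ equal $I$ on the first and $-I$ on its orthogonal complement. Then $\widetilde{U}$ is symmetric and extends $U$. The matrix $H=cI+\varrho \widetilde{U}$ satisfies (\ref{H}), and its eigenvalues belong to $\{c-\varrho ,c+\varrho \}=\{-m,\ell \}$.

\textit{The potential.} Like any real quadratic form on $\mathbb{C}^{2}$,
\begin{equation*}
\tfrac{1}{2}\langle v,Hv\rangle =Q(v)+\mathrm{Re}\left( \beta _{0}v_{1}^{2}+\beta _{1}v_{1}v_{2}+\beta _{2}v_{2}^{2}\right) ~,
\end{equation*}
with $Q$ a Hermitian form and the $\beta _{i}$ complex numbers. Set $\zeta =1/(\omega ^{2}-1)$ and
\begin{equation*}
V(x)=Q(x)+\mathrm{Re}\left[ \frac{x_{1}}{\zeta }\left( \frac{\beta _{0}}{3}x_{1}^{2}+\frac{\beta _{1}}{2}x_{1}x_{2}+\beta _{2}x_{2}^{2}\right) \right] ~,\qquad x(n)=\omega ^{n}\zeta \,d~.
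\end{equation*}
Then $\nabla ^{2}V(x(0))=H$ and $V(\omega x)=V(x)$. Consequently $g(n)=\omega ^{n}g(0)$ and $\nabla ^{2}V(x(n))=\omega ^{n}H\omega ^{-n}$, whose eigenvalues belong to $\{-m,\ell \}$. Moreover $x(2)-x(0)=d$, and (\ref{H}) gives $\nabla ^{2}V(x(2))d=\omega ^{2}H(\omega d)=h_{1}$. By (\ref{eR}), $g(2)-g(0)=e$, so $g(n)=\omega ^{n}\zeta \,e$.

\textit{The couplings.} By (\ref{e}), the unit vectors $e/\sqrt{\Theta }$ and $\omega d$ have a \textit{real} Hermitian product. Hence some complex-linear map, both unitary and Hermitian, sends the first to the second: a Householder reflection, or the identity if they coincide. Let $W$ be this map divided by $\sqrt{\Theta }$. As a real matrix $W$ is symmetric, and $Wg(n)=\omega ^{n+1}\zeta \,d=x(n+1)$. We have proved:

\textbf{Proposition 4}. For all $m,\ell >0$ there is a system (\ref{first}) of $4$ quadratic recursions with $\Theta (m,\ell )\Vert W\Vert ^{2}=1$ that has a solution of least period $3$, along which the eigenvalues of $\nabla ^{2}V$ lie in $[-m,\ell ]$. So the condition (\ref{c2}) cannot be relaxed for any $m$ and $\ell $. Since $\Theta /(m\ell )$ comes arbitrarily close to $9/8$, the constant $8/9$ cannot be increased either. $\blacksquare $

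\bigskip

\textbf{Back to the system of }$2$\textbf{\ recursions, and other explicit examples}

Let $\mathcal{J}(x)$ be the Jacobian matrix of the right-hand side of (\ref{cal}). Let $S$ be the symmetric matrix with entries $S_{11}=s_{1}$, $S_{12}=s_{2}$, $S_{22}=s_{3}$. The product $S\mathcal{J}(x)$ is symmetric for all $x$ exactly when $(s_{1},s_{2},s_{3})^{T}$ is a null vector of
\begin{equation}
\mathcal{M}=\left( 
\begin{array}{ccc}
E_{12} & E_{22}-E_{11} & -E_{21} \\ 
F_{13} & F_{23}-2F_{11} & -2F_{21} \\ 
2F_{12} & 2F_{22}-F_{13} & -F_{23}
\end{array}
\right) ~.  \label{M}
\end{equation}
If $S$ is positive definite, the system has a symmetric Jacobian in the variables $S^{1/2}x$. It then has the form (\ref{first}) with $W=I$ and $V$ of degree at most $3$. Proposition 3 therefore gives:

\textbf{Corollary}. Suppose that $\det \mathcal{M}=0$, with a null vector satisfying $s_{1}s_{3}>s_{2}^{2}$. Consider any bounded solution of (\ref{cal}) along which the eigenvalues of $\mathcal{J}$ eventually lie in $[-m,\ell ]$, with $\Theta (m,\ell )<1$. This solution approaches an equilibrium or a $2$-cycle. $\blacksquare $

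This single equality and these inequalities leave $11$ free parameters, as we now verify. The system $y_{j}(n+1)=[y_{j}(n)-1]^{2}$ maps the square $K=[-1/20,6/5]^{2}$ into its interior. On $K$ the real parts of its Jacobian eigenvalues lie in the open interval $(-2.11,\,0.42)$, and $2.11\cdot 0.42<8/9$. Both properties persist for all nearby coefficients.

Now add the terms $\varepsilon y_{2}$ and $\varepsilon y_{1}$ to the first and second equation, respectively. For small $\varepsilon \neq 0$ the matrix $\mathcal{M}$ has rank $2$ and null vector $(1,0,1)^{T}$. The $9$ entries of $\mathcal{M}$, together with $D_{1}$, $D_{2}$ and $E_{11}$, are linear coordinates on the space of the $12$ coefficients. So near this system the equation $\det \mathcal{M}=0$ defines a smooth manifold of dimension $11$, on which $s_{1}s_{3}>s_{2}^{2}$. For every system on it, \textit{all} solutions starting in $K$ approach an equilibrium or a $2$-cycle.

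An affine change of variables transforms $S$ by a congruence, so it preserves the rank of $\mathcal{M}$. A decoupled system has rank at most $1$. Hence no affine change of variables decouples these systems. Their affine images contain the $6$-parameter family of [1] in their closure.

A second example has any number of equations and couplings of explicit size:
\begin{equation}
y_{j}(n+1)=\sum_{k,l=1}^{N}T_{jkl}\,[1-y_{k}(n)]\,[1-y_{l}(n)]~.  \label{T}
\end{equation}
Let the coefficients $T_{jkl}\geq 0$ be symmetric in their $3$ indices, and let
\begin{equation*}
\sigma _{j}=\sum_{(k,l)\neq (j,j)}T_{jkl}\leq \frac{2}{9}~,\qquad T_{jjj}+\sigma _{j}\leq 1~.
\end{equation*}
These inequalities leave $N(N+1)(N+2)/6$ free parameters, before any change of variables. The cube $[0,1]^{N}$ is invariant, and (\ref{T}) has the form (\ref{first}) with $W=I$. On the cube the Hessian is $-2(\Delta +B)$, where $\Delta $ is diagonal with entries $T_{jjj}(1-y_{j})\geq 0$, and $B$ is symmetric with nonnegative entries and row sums at most $\sigma _{j}$. Its eigenvalues therefore lie in $[-2,4/9]$. By Proposition 3, every solution starting in the cube approaches an equilibrium or a $2$-cycle. The convex theory does not cover this family: for $N=2$, $T_{112}>0$ and $T_{122}=0$, the Hessian is indefinite at $y=(0,1)$.

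A third example has any period $p\geq 3$:
\begin{equation}
y_{i}(n)=\sum_{j=1}^{p-1}\sum_{k=1}^{N}(W_{j})_{ik}\,[y_{k}(n-j)-\gamma ]^{2}~,\qquad 1\leq \gamma \leq 7/6~.  \label{P}
\end{equation}
Let the matrices $W_{j}=W_{p-j}^{T}$ have nonnegative entries, and let the rows of $\sum_{j}W_{j}$ sum to $1$. That matrix is then doubly stochastic, so $w\leq 1$. The cube $[0,\gamma ^{2}]^{N}$ is invariant, and on it we may take $m=7/3$ and $\ell =7/18$, so that $m\ell =49/54$. By Proposition 1, every solution with initial data in this cube approaches a $p$-periodic solution.

The least period $p$ does occur in (\ref{P}). Let $N=2p$ and let $P$ be the cyclic shift of the components. Take $W_{1}=W_{p-1}^{T}=P^{p+2}/2$, with the other couplings zero. Let $\bar{y}$ have its first $p$ components equal to $\gamma -1/2+\sqrt{\gamma -3/4}$ and the others equal to $\gamma -1/2-\sqrt{\gamma -3/4}$. The map $y\mapsto (y-\gamma )^{2}$ exchanges these $2$ numbers, so $y(n)=P^{2n}\bar{y}$ is a solution, and its least period is $p$.

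\bigskip

\textbf{Envoy}

These findings also apply to gradient descent, $x(n+1)=x(n)-\eta \nabla \Phi (x(n))$, when the Hessian of $\Phi $ has its eigenvalues between $\mu >0$ and $L$. This is (\ref{first}) with $W=I$ and $V=|x|^{2}/2-\eta \Phi $. For every $\eta $,
\begin{equation*}
(\eta L-1)(1-\eta \mu )\leq (L-\mu )^{2}/(4L\mu )~,
\end{equation*}
with equality at $\eta =(L+\mu )/(2L\mu )$. If $L/\mu <3+2\sqrt{2}$, Proposition 1 shows that every bounded trajectory is asymptotically isochronous with period $2$, \textit{whatever the step size}. If $L/\mu >3+2\sqrt{2}$, Proposition 2 provides a function $\Phi $ with a trajectory of least period $4$ at that value of $\eta $.

Some limits should be stated. The method needs the symmetry of the couplings, so one constraint on the $12$ coefficients of (\ref{cal}) remains. It shows that the limiting periodic solutions exist, but does not give them in closed form. And Proposition 4 uses $4$ equations and a suitably chosen $W$; we do not know whether the threshold (\ref{c2}) is still exact for $2$ or $3$ equations, or for $W=I$.

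\bigskip

\textbf{References}

[1] F. Calogero, ``A simple approach to identify systems of nonlinear recursions featuring solutions whose evolution is explicitly ascertainable and which may be asymptotically isochronous as functions of the independent variable (a ticking time)'', arXiv:2410.14448 (2024).

[2] F. Calogero, ``Simple recursions displaying interesting evolutions'', arXiv:2405.00370 (2024).

[3] F. Calogero, ``Systems of several first-order quadratic recursions whose evolution is easily ascertainable'', arXiv:2411.07682 (2024).

[4] F. Calogero, ``Simple systems of nonlinear recursions whose evolution is rather easily ascertained'', arXiv:2502.12331 (2025).

[5] E. Goles, J. Olivos, ``Periodic behaviour of generalized threshold functions'', Discrete Math. 30 (1980) 187--189.

[6] S. Poljak, D. Turz\'{\i}k, ``On an application of convexity to discrete systems'', Discrete Appl. Math. 13 (1986) 27--32.

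[7] C. M. Marcus, R. M. Westervelt, ``Dynamics of iterated-map neural networks'', Phys. Rev. A 40 (1989) 501.

[8] A. V. M. Herz, ``Global analysis of parallel analog networks with retarded feedback'', Phys. Rev. A 44 (1991) 1415.

[9] L. Chen, J. Bruna, ``Beyond the edge of stability via two-step gradient updates'', ICML 2023; E. Gan, ``Product-Stability: Provable Convergence for Gradient Descent on the Edge of Stability'', arXiv:2604.02653 (2026).

[10] E. Litman, ``The Origin of Edge of Stability'', arXiv:2604.20446 (2026).

[11] S. {\L}ojasiewicz, ``Ensembles semi-analytiques'', IHES notes (1965); P.-A. Absil, R. Mahony, B. Andrews, ``Convergence of the iterates of descent methods for analytic cost functions'', SIAM J. Optim. 16 (2005) 531--547.

[12] Yu. Nesterov, ``Introductory Lectures on Convex Optimization'', Kluwer (2004).

[13] L. Lessard, B. Recht, A. Packard, ``Analysis and design of optimization algorithms via integral quadratic constraints'', SIAM J. Optim. 26 (2016) 57--95.

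[14] Y. Drori, ``On the properties of convex functions over open sets'', J. Convex Anal. 27 (2020).

\end{document}
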